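# Uplink Interference Reduction in Infinite Networks: A Sharp Load Threshold for Large Scale Fading Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large Scale Fading Decoding (LSFD) removes pilot contamination when the number of antennas $M$ grows and the number of cells is fixed. The constants in that result depend on the size of the network, and it has remained open how much of the gain survives in an unbounded one. We answer this question for infinite planar networks with path loss exponent $\alpha>2$ and any positive amount of shadowing. The answer depends on the load $\rho$, the mean number of users per pilot per base station.

- If $\rho<1$, decentralized LSFD over $L'$ neighboring base stations gives a SINR of exact order $\min\{M,L'^{\,\alpha-1}\}$, at every outage level.
- If $\rho>1$, the mean rate is bounded, however many antennas are used and however many base stations cooperate.
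- If $\rho=1$, the SINR still grows polynomially. In a Poisson network, however, even global LSFD has mean rate only $(\frac12+o(1))\log M$.

The same threshold governs Network MIMO with linear MMSE reception, which at full load attains exactly half of the pre-log of the sum capacity of a Poisson network.

## I. Introduction

In a massive MIMO network, pilots must be reused, and the resulting contamination keeps the SINR of matched filtering finite as $M\to\infty$ [1]. LSFD [2] overcomes this by combining the matched filter outputs of several base stations (BSs), with weights that depend only on large scale fading coefficients. Adhikary, Ashikhmin and Marzetta [3] found the optimal weights for finite $M$. They also proposed a decentralized version in which a decoder uses only nearby BSs. In their simulations of 19 cells, six neighbors came within 0.5 dB of global cooperation, whereas the zero-forcing weights of [2] needed more than $10^5$ antennas to be useful.

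Existing theory does not say whether the gain persists in a large network. The SINR guaranteed by [2] depends on the inverse of an $L\times L$ random matrix, where $L$ is the number of cells, and it is not uniform in $L$. The unlimited capacity theorem of [4] likewise fixes the number of users.

The same question arises for the user-centric receivers of cell-free networks [5]. Clusters of fixed size are known to saturate [6]. Sharp results for joint processing are available for channel matrices with i.i.d. entries [7], [8], for periodic or one-dimensional arrays of cells [9], [10], and in many-antenna limits [11]. The channel matrix of a random planar network is neither i.i.d., periodic nor banded, and its smallest singular value tends to zero as the network grows.

In this work we treat such networks directly, with no assumption of weak interference. For LSFD with $L'$ cooperating BSs, put $Z=\min\{M,L'^{\,\alpha-1}\}$. We prove the following.

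| Load | Mean rate per user |
|---|---|
| $\rho<1$ | $\log Z-O\big(1+\log\frac1{1-\rho}\big)$ |
| $\rho=1$ | at least $\frac1{4\alpha+1}\log Z-O(1)$ |
| $\rho=1$, Poisson network, $L'=\infty$ | $\frac12\log M+O(\sqrt{\log M})$ |
| $\rho>1$ | $O\big(\frac1{\rho-1}\big)$ |

The first two lines also hold for the 5%-outage rate, the main criterion of [3]. The second line covers the fully loaded hexagonal network of that paper.

For i.i.d. matrices, the threshold at unit load and the halving of the pre-log are classical [7], [8]. A similar count of dimensions appears for finite macrodiversity networks in [12]. Our contribution is to establish these phenomena in spatial networks, together with the exact cost of local cooperation.

The main difficulty is that counting gives spare signal dimensions only on average, and they could all lie far from a given user. We exclude this by combining the Efron–Stein inequality [13] with the mass transport principle [14]. Shadowing then forces the user's channel to overlap a nearby spare dimension. This last step is in the spirit of Wegner's estimate for disordered operators [15]. Rank-one perturbation bounds and distances to subspaces are standard tools of random matrix theory.

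*Notation:* Bold letters denote vectors and matrices, and $\mathbf X^{\mathsf H}$ is the Hermitian transpose. Inequalities between matrices refer to the positive semidefinite order. Logarithms are natural.

## II. System Model

We tile the plane by lattice translates of a bounded cell of unit area, and index the cells by $\mathbb Z^2$. Each cell contains a finite list of BSs and a finite list of single antenna users, and each user has a pilot index. The lists of different cells are i.i.d. up to translation. The number of points in a cell has finite moments of all orders. Any dependence within a cell is allowed.

Fix a pilot, and let $\mathcal U$ be the set of its users. Let $b>0$ be the mean number of BSs per cell, and let $b\rho>0$ be the mean number of users of $\mathcal U$ per cell. We call $\rho$ the *load*. There are two main examples.

- *Hexagonal network.* Each cell has a central BS and $K$ randomly placed users. They use $K$ distinct pilots drawn uniformly from $\tau\ge K$ pilots. Then $\rho=K/\tau$, and [3] is the case $\tau=K$.
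- *Poisson network.* The BSs and the users of each of finitely many pilots form independent homogeneous Poisson processes.

If $d_{jv}$ is the distance from user $v$ to BS $j$, their gain is

$$g_{jv}=w_{jv}\,\xi_{jv},\qquad w_{jv}=\max\{d_{jv},d_0\}^{-a},$$

where $d_0>0$ and the $\xi_{jv}$ are i.i.d. and independent of the lists. For LSFD, $g_{jv}$ is the large scale fading coefficient. Thus $a=\alpha>2$ and $\log\xi_{jv}\sim\mathcal N(0,\sigma^2)$ with $\sigma>0$. Small scale fading is i.i.d. Rayleigh. We write $\mathbf g_v=(g_{jv})_j$.

Performance is measured at a *typical user* $u$, whose law $\mathbb P^0$ is defined by

$$\mathbb E^0[\phi(u)]=\frac1{b\rho}\,\mathbb E\sum_{v\in\mathcal U\cap\text{cell }0}\phi(v).$$

Under $\mathbb P^0$, the other cells and the fading variables keep their original law. By the Cauchy–Schwarz inequality, $\mathbb P^0(E)\le C\sqrt{\mathbb P(E)}$ for every event $E$ that does not refer to $u$.

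The positive constants $c$ and $C$ may change from line to line. They depend only on the lattice, $\alpha$, $d_0$, $\sigma$, $b$, the transmit powers, the moment bounds, and a positive lower bound on $\rho$. They do not depend on $M$, on the cluster size, or on $|1-\rho|$.

We call a nonnegative random variable $X$ *moderate* if $\mathbb P^0(X>t)\le Ct^{-c}$ for all $t>0$. Sums and products of moderate variables are moderate, and $\mathbb E^0\log(1+X)\le C$.

## III. Decentralized LSFD

**Decentralized Uplink LSFD [3]**

1. All users send their pilots with power $p$. BS $j$ stores its $M$-dimensional observation $\mathbf r_j$ of the fixed pilot.
2. All users send symbols $s_v$ with power $q$. BS $j$ receives $\mathbf y_j$ and computes $\mathbf r_j^{\mathsf H}\mathbf y_j/\sqrt M$.
3. The decoder of user $u$ collects these numbers from a set $\Omega$ of BSs. It applies the best linear combination that depends only on large scale fading.

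Put $\mu=Mpq$. The output of BS $j$ is $\sqrt\mu\sum_{v\in\mathcal U}g_{jv}s_v$ plus an uncorrelated noise of variance

$$\lambda_j=\Big(1+p\sum_{v\in\mathcal U}g_{jv}\Big)\Big(1+q\sum_{\text{all }v}g_{jv}\Big).$$

With $\boldsymbol\Lambda=\operatorname{diag}(\lambda_j)$, the SINR obtained in [3] is

$$S_u(\Omega)=\mu\,\mathbf g_u^{\mathsf H}\Big(\boldsymbol\Lambda+\mu\sum_{v\in\mathcal U\setminus\{u\}}\mathbf g_v\mathbf g_v^{\mathsf H}\Big)^{-1}\mathbf g_u.\tag{1}$$

Here all vectors and matrices are restricted to $\Omega$. This quantity increases with $\Omega$ and $\mu$. It decreases when $\boldsymbol\Lambda$ grows or when users are added.

Formula (1) also describes **Network MIMO** with perfect channel knowledge and linear MMSE reception. In that case $a=\alpha/2>1$, $\xi_{jv}\sim\mathcal{CN}(0,1)$, $\boldsymbol\Lambda=\mathbf I$, $\mu$ is the SNR, and $\mathcal U$ contains all users. An antenna array is listed as several BSs at one point, so $\rho$ is the number of users per antenna.

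Our proofs cover both systems, and also LSFD with $\boldsymbol\Lambda$ replaced by $\mathbf I$. We call a system with $\boldsymbol\Lambda=\mathbf I$ *white*. In all cases

$$\boldsymbol\Lambda\ge\mathbf I,\qquad \sup_{z\in\mathbb C}\mathbb P(|\xi_{jv}-z|\le t)\le Ct.\tag{2}$$

Let $S=S_u(\Omega)$, where $u$ is the typical user and $\Omega$ consists of the BSs within distance $r$ of it. For $r=\infty$, which is global cooperation, we take the increasing limit. We assume $\mu,r\ge1$ and put

$$Z=\min\{\mu,\ r^{2a-2}\}.$$

A cluster contains of order $r^2$ BSs, so for LSFD this is, up to constants, the quantity of Section I.

The mean rate is $R=\mathbb E^0\log(1+S)$. The $\theta$-outage rate $R_\theta$ is the $\theta$-quantile of $\log(1+S)$. We omit the constant factor for pilot overhead.

## IV. LSFD up to Full Load

For a finite set $Q$ of BSs, define

$$\mathbf P_Q=\boldsymbol\Lambda^{1/2}\Big(\boldsymbol\Lambda+\mu\sum_{v\in\mathcal U}\mathbf g_v\mathbf g_v^{\mathsf H}\Big)^{-1}\boldsymbol\Lambda^{1/2},$$

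with everything restricted to $Q$. Then $0<\mathbf P_Q\le\mathbf I$. The entry $\mathbf P_Q(j,j)$ measures how much of the dimension of BS $j$ is left unused.

**Lemma 1.**

(a) $|Q|-\operatorname{tr}\mathbf P_Q=\sum_{v\in\mathcal U}S_v(Q)/(1+S_v(Q))$.

(b) Adding a term $\mu\mathbf g\mathbf g^{\mathsf H}$, with $\boldsymbol\Lambda$ fixed, lowers the diagonal entries of $\mathbf P_Q$ by a total of at most $\min\{1,\mu\|\mathbf g\|^2\}$.

(c) Adding a BS to $Q$ raises them by a total of at most 1. The new entry is counted as previously zero.

(d) Multiplying one $\lambda_j$ by $e^s$ changes them by at most $2|s|$ in total absolute value.

*Proof.* With $\mathbf a_v=\sqrt\mu\,\boldsymbol\Lambda^{-1/2}\mathbf g_v$, we have $\mathbf P_Q=(\mathbf I+\sum_v\mathbf a_v\mathbf a_v^{\mathsf H})^{-1}$. Hence $\operatorname{tr}(\mathbf I-\mathbf P_Q)=\sum_v\mathbf a_v^{\mathsf H}\mathbf P_Q\mathbf a_v$, and the Sherman–Morrison formula gives (a).

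The same formula shows that in (b) the matrix decreases by $\mathbf P_Q\mathbf a\mathbf a^{\mathsf H}\mathbf P_Q/(1+\mathbf a^{\mathsf H}\mathbf P_Q\mathbf a)$. The trace of this term is at most $\min\{1,\|\mathbf a\|^2\}$.

In (c), block inversion shows that the increase is positive semidefinite of rank one. It is also at most $\mathbf I$.

For (d), the derivative of $\mathbf P_Q(i,i)$ with respect to $\log\lambda_j$ is $\delta_{ij}\mathbf P_Q(j,j)-|\mathbf P_Q(i,j)|^2$. The absolute values of these derivatives sum to at most 2. ∎

The noise and the users outside the cluster impose the following ceiling.

**Theorem 1.** *At every load, $S\le XZ$ with $X$ moderate.*

*Proof.* See Appendix A. ∎

Our main result is that the ceiling is attained whenever the network is not fully loaded.

**Theorem 2.** *There is a moderate $X$ such that*

$$1+S\ \ge\ (1-\rho)^{4a}\,Z/X\qquad\text{if }\rho<1,$$

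$$1+S\ \ge\ Z^{1/(4a+1)}/X\qquad\text{if }\rho\le1.$$

*Proof.* See Appendix B. ∎

Taking logarithms gives the rates.

**Corollary 1.** *Let $0<\theta\le\frac12$. If $\rho<1$, then*

$$\log Z-4a\log\frac1{1-\rho}-C\log\frac1\theta\ \le\ R_\theta\ \le\ \log Z+C.$$

*If $\rho\le1$, then $R_\theta\ge\frac1{4a+1}\log Z-C\log\frac1\theta$. The same bounds hold for $R$, with $C$ in place of $C\log\frac1\theta$.*

**Remark 1.** In the hexagonal network, one spare pilot ($\tau=K+1$) suffices for a SINR of order $\min\{M,L'^{\,\alpha-1}\}$. To come within a constant factor of global LSFD, it is then necessary and sufficient that $L'$ be at least of order $M^{1/(\alpha-1)}$. For the values $\alpha=3.5$ and $M=100$ used in [3], this expression is about 6.3. The comparison is only indicative, since our constants are not explicit.

## V. LSFD at and above Full Load

In this section we compare linear decoding with joint decoding. Consider a white system with $r=\infty$. Let $R^{(\eta)}$ be the mean rate when each interferer is kept independently with probability $\eta$. It is nonincreasing in $\eta$.

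**Lemma 2.** *Fix $\mu$, and let $Q$ be the set of BSs in an $N\times N$ box of cells. As $N\to\infty$,*

$$N^{-2}\,\mathbb E\log\det\Big(\mathbf I+\mu\sum_{v\in\mathcal U}\mathbf g_v\mathbf g_v^{\mathsf H}\Big)\ \to\ f:=b\rho\int_0^1R^{(\eta)}\,d\eta,\tag{3}$$

$$N^{-2}\,\mathbb E\big[|Q|-\operatorname{tr}\mathbf P_Q\big]\ \to\ b\rho\,\mathbb E^0\frac S{1+S}.\tag{4}$$

*The limit in (3) is unchanged if only the users in the box are included. Relation (4) also holds when the decoders use only a stationary subset of the BSs.*

*Proof.* Give the users i.i.d. uniform labels in $[0,1]$. The logarithm in (3) equals $\sum_v\log(1+S_v')$, where $S'_v$ is $S_v(Q)$ computed with only the interferers of smaller label. For finitely many users this is the matrix determinant lemma. The general case follows by dominated convergence. For (4), use Lemma 1(a).

In either sum, user $v$ contributes at most $\mu\sum_{j\in Q}|g_{jv}|^2$. Since $a>1$, the users outside the box contribute $o(N^2)$ in expectation. Deleting them changes the expected log determinant by at most the same bound.

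For a user at distance $s$ inside the boundary, the SINR lies between its values for $r=s$ and $r=\infty$. Dominated convergence now gives both limits. ∎

For Network MIMO, $f$ is the sum capacity per cell. Hadamard's inequality over the BSs and Jensen's inequality give $f\le b\log\mu+C$.

A thinned network is again of the form described in Section II. Corollary 1 therefore gives

$$R^{(\eta)}\ge\log\mu-4a\log\frac1{1-\eta\rho}-C\qquad\text{for }\tfrac12\le\eta\rho<1.$$

For smaller $\eta$, monotonicity gives $R^{(\eta)}\ge\log\mu-C$. Integrating, we find that for $\rho\ge1$

$$b\log\mu-C\ \le\ b\rho\int_0^{1/\rho}R^{(\eta)}\,d\eta\ \le\ f\ \le\ b\log\mu+C.\tag{5}$$

**Theorem 3.** *If $\rho>1$, then $R\le C/(\rho-1)$ for all $\mu$ and $r$.*

*Proof.* By monotonicity it suffices to treat the white system with $r=\infty$. By (5),

$$b(\rho-1)R^{(1)}\le b\rho\int_{1/\rho}^1R^{(\eta)}\,d\eta\le C.\qquad∎$$

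At $\rho=1$, joint decoding still achieves the full pre-log, by (5). Linear decoding need not.

**Theorem 4.** *Consider the Poisson network with $\rho=1$ and $r=\infty$. For Network MIMO,*

$$\Big|R-\tfrac12\log\mu\Big|\le C.$$

*For LSFD,*

$$\tfrac12\log\mu-C\sqrt{\log\mu}-C\ \le\ R\ \le\ \tfrac12\log\mu+C.$$

*Proof.* See Appendix C. ∎

Thus the linear growth of the SINR in $M$, which [2] establishes for a fixed number of cells, fails in this infinite network even under global cooperation.

**Remark 2.** The loss is cheap to repair. If $\rho\ge1$ and $Z$ is large, silence users independently so that the load becomes $1-1/\log Z$. By Corollary 1, the throughput per BS on the pilot is then $\log Z-O(\log\log Z)$. In the setting of Theorem 4, switching off a vanishing fraction of the users asymptotically doubles the mean rate. For Network MIMO with $r^{2a-2}\ge\mu$, local linear processing then comes within $O(\log\log\mu)$ per antenna of the sum capacity.

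## VI. Conclusion

Cooperation through large scale fading coefficients eliminates pilot contamination in an infinite network, provided that each pilot has no more users than there are base stations. Below this threshold, decentralized LSFD has a SINR of order $\min\{M,L'^{\,\alpha-1}\}$. Above it, the mean rate saturates. At the threshold the SINR grows polynomially, and in a Poisson network exactly half of the pre-log is lost.

Our upper bounds on $R$ concern linear combining with fixed powers, with interference treated as noise. We have not determined the exact pre-log of the fully loaded hexagonal network. Theorems 1 and 2 place it between $1/(4\alpha+1)$ and 1.

## VII. Appendix

### A. Proof of Theorem 1

By (2), $S\le\mu\|\mathbf g_u\|^2$, and $\mathbb E^0\|\mathbf g_u\|^2\le C$ because $a>1$. So $S/\mu$ is moderate. It remains to show that $S/r^{2a-2}$ is moderate for finite $r$.

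Let $t$ exceed a large constant. By Chebyshev's and Markov's inequalities, the following two statements hold outside an event of probability $C/t^2$:

- at least $ct^2r^2$ users of $\mathcal U$ lie outside cell 0 and within distance $tr$ of $u$;
- $|\Omega|\le ct^2r^2/2$, with the same $c$.

Condition on positions for which both hold. Let $\mathbf F$ be the matrix of gains from these users to $\Omega$. It has full row rank almost surely. Put $\mathbf K=(\mathbf F\mathbf F^{\mathsf H})^{-1}$. By (1), $S\le\mathbf g_u^{\mathsf H}\mathbf K\mathbf g_u$, and $\mathbf K$ is independent of $\mathbf g_u$.

The number $\mathbf K(j,j)^{-1/2}$ is the distance from row $j$ of $\mathbf F$ to the span of the other rows. It is therefore the norm of the projection of row $j$ onto an independent subspace, of real dimension $k\ge ct^2r^2/2\ge3$. The real coordinates of row $j$ are independent, with densities at most $D=C(tr)^a$.

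We use the following theorem [16]. If a real random vector has independent coordinates with densities at most $D$, then its orthogonal projection onto any $k$-dimensional subspace has density at most $(CD)^k$.

It follows that the projection has norm at most $s\sqrt k$ with probability at most $(CDs)^k$. Integrating over $s$,

$$\mathbb E\,\mathbf K(j,j)\le CD^2/k\le C(tr)^{2a-2}.$$

Since $|\mathbf K(i,j)|\le\frac12(\mathbf K(i,i)+\mathbf K(j,j))$, the conditional mean of $S$ is at most

$$C(tr)^{2a-2}\Big(\mathbb E|\xi|^2\sum_jw_{ju}^2+|\mathbb E\xi|^2\Big(\sum_jw_{ju}\Big)^2\Big).$$

The expression in parentheses has bounded mean, because either $a>2$ or $\mathbb E\xi=0$. Markov's inequality gives $\mathbb P^0(S>t^{2a}r^{2a-2})\le C/t^2$. ∎

### B. Proof of Theorem 2

By monotonicity we may assume that $r$ is finite. Define

$$\varepsilon=1-\rho\,\mathbb E^0\frac S{1+S}=1-\rho+\rho\,\mathbb E^0\frac1{1+S}\in(0,1].$$

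We shall prove that, for some moderate $X$,

$$1+S\ge\varepsilon^{4a}Z/X.\tag{6}$$

Since $\varepsilon\ge1-\rho$, this gives the first claim. We also have $\varepsilon\ge\mathbb E^0[1/(1+S)]$, so $1/(\varepsilon(1+S))$ is moderate. The second claim follows because $\max\{\varepsilon^{4a}Z,\,1/\varepsilon\}\ge Z^{1/(4a+1)}$.

A *tile* is any $N\times N$ box of cells, where $N=\lfloor r/C_1\rfloor$. We identify a tile with its set of BSs. Choose the constant $C_1$ so large that, whenever two tiles intersect, all their points are within distance $r$ of one another.

For a small constant $c_0\le1$, put

$$h=c_0\varepsilon N,\qquad \mu_0=\min\{\mu,\ c_0\varepsilon h^{2a-2}\}.$$

If $\mu_0<1$, then $Z\le C\varepsilon^{1-2a}$ and (6) is trivial. So assume $\mu_0\ge1$. Then

$$1\le h\le N,\qquad c\,\varepsilon^{2a-1}Z\le\mu_0\le(\varepsilon N)^{2a-2}.\tag{7}$$

From now on, $\mathbf P_Q$ and $S_v(Q)$ are computed with $\mu_0$ in place of $\mu$. Every tile $Q$ that contributes below lies in the cluster of the user concerned, so its SINR is a lower bound on that user's actual SINR.

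**Step 1: there are unused dimensions on average.** Apply Lemma 1(a) to a tile $Q$, and split the users into three groups.

- Users inside the tile contribute at most $N^2b\rho\,\mathbb E^0[S/(1+S)]$ in expectation.
- Users outside the tile but within distance $h$ contribute at most their expected number, which is at most $CNh$.
- The remaining users contribute at most $\mu_0\,\mathbb E\sum_v\sum_{j\in Q}|g_{jv}|^2\le C\mu_0N^2h^{2-2a}$.

For small enough $c_0$, therefore,

$$\delta:=N^{-2}\,\mathbb E\operatorname{tr}\mathbf P_Q\ \ge\ b\varepsilon-C\big(h/N+\mu_0h^{2-2a}\big)\ \ge\ b\varepsilon/2.$$

Each BS lies in $N^2$ tiles. Define

$$\omega_j=N^{-2}\sum_{Q\ni j}\mathbf P_Q(j,j),\qquad V_z=\sum_{j\in\text{cell }z}\omega_j.$$

The field $(V_z)$ is stationary, with mean $\delta$.

**Step 2: they are evenly spread.** Attach each $\xi_{jv}$ to the cell of $v$, as an entry of an i.i.d. array indexed by the relative position of the cell of $j$ and the ranks of $j$ and $v$ in their lists. The whole network is then a translation-covariant function of i.i.d. variables, one for each cell.

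Let $\Delta_zV_{z'}$ be the change in $V_{z'}$ when the variables of cell $z$ are resampled. Put $\Gamma_z=\sum_{z'}|\Delta_zV_{z'}|$.

We carry out the resampling of cell 0 in four stages: remove its BSs, remove its users, add the new users, and add the new BSs. Three bounds apply.

- By Lemma 1(c), each of these BSs contributes at most 1 to $\Gamma_0$.
- At most $9N^2$ tiles come within lattice distance $N$ of cell 0. For these we use the bound 1 in Lemma 1(b), and for the other tiles we use the bound $\mu_0\|\mathbf g\|^2$.
- In LSFD, a user $v$ changes $\log\lambda_j$ by at most $(p+q)g_{jv}$, so Lemma 1(d) applies.

Averaging over tiles gives

$$\Gamma_0\le n_0+\sum_v\Big(9+\mu_0\sum_{j\text{ far}}|g_{jv}|^2+2(p+q)\sum_jg_{jv}\Big).$$

Here $n_0$ counts the old and new BSs of cell 0, and $v$ runs over its old and new users. The index $j$ runs over BSs outside cell 0, and "far" means at lattice distance greater than $N$. The last sum is absent in a white system.

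By Minkowski's inequality, the sum over far BSs has $L^2$ norm at most $CN^{2-2a}$. The last sum has bounded $L^2$ norm, because $a>2$ for LSFD. By (7), $\mathbb E\Gamma_0^2\le C$.

Let $B$ be an $n\times n$ box containing cell 0, and put $Y=\sum_{z'\in B}V_{z'}$. The Efron–Stein inequality [13] states that $\operatorname{Var}Y\le\frac12\sum_z\mathbb E(\Delta_zY)^2$. Since $|\Delta_zY|\le\Gamma_z$,

$$\operatorname{Var}Y\le\sum_{z'\in B}\sum_z\mathbb E\big[\Gamma_z\,|\Delta_zV_{z'}|\big]
=\sum_{z'\in B}\sum_z\mathbb E\big[\Gamma_0\,|\Delta_0V_{z'-z}|\big]=n^2\,\mathbb E\Gamma_0^2\le Cn^2.\tag{8}$$

The first equality uses stationarity and is the mass transport step. The bound (8) does not deteriorate as $\mu_0$ grows.

**Step 3: one of them is near the user.** Fix $t\ge1$ and take $n=\lceil t/\varepsilon\rceil$. Suppose first that $2t/\varepsilon\le N$, so that $n\le N$.

By Step 1, (8) and Chebyshev's inequality, $Y\ge b\varepsilon n^2/4$ except with probability $C/t^2$. By Markov's inequality, $\sum_{j\in B}\lambda_j\le tn^2$ except with probability $C/t$.

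When both hold, some BS $j$ in $B$ has $\omega_j/\lambda_j\ge b\varepsilon/(4t)$. Hence, with $\mathbb P^0$-probability at least $1-Ct^{-1/2}$, there are a BS $j$ in $B$ and a tile $Q\ni j$ such that

$$w_{ju}^2\,\mathbf P_Q(j,j)/\lambda_j\ \ge\ c\,(\varepsilon/t)^{2a+1}.\tag{9}$$

Here we used $w_{ju}\ge cn^{-a}$.

**Step 4: the user occupies it.** Let $\boldsymbol\Lambda^{(u)}$ be $\boldsymbol\Lambda$ with the contributions of $u$ deleted. On each tile $Q$, put

$$\mathbf K_Q=\Big(\boldsymbol\Lambda^{(u)}+\mu_0\sum_{v\in\mathcal U\setminus\{u\}}\mathbf g_v\mathbf g_v^{\mathsf H}\Big)^{-1}.$$

Then $\mathbf K_Q(j,j)\ge\mathbf P_Q(j,j)/\lambda_j$.

Moreover $\boldsymbol\Lambda\le\kappa\boldsymbol\Lambda^{(u)}$, where $\kappa=(1+p\|\mathbf g_u\|_1)(1+q\|\mathbf g_u\|_1)$ for LSFD and $\kappa=1$ for a white system. In both cases $\mathbb E^0\kappa\le C$. Consequently, for every tile $Q$ that meets $B$,

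$$S\ge(\mu_0/\kappa)\,\mathbf g_u^{\mathsf H}\mathbf K_Q\mathbf g_u.$$

Among BSs $j$ in $B$ and tiles $Q\ni j$, choose a pair that maximizes $w_{ju}^2\mathbf K_Q(j,j)$, breaking ties by a fixed order. This choice does not depend on the fading variables of $u$. Completing the square in the $j$th coordinate gives

$$\mathbf g_u^{\mathsf H}\mathbf K_Q\mathbf g_u\ \ge\ w_{ju}^2\,\mathbf K_Q(j,j)\,|\xi_{ju}-\zeta|^2,$$

where $\zeta$ does not depend on $\xi_{ju}$.

By (2), $|\xi_{ju}-\zeta|\ge1/t$ except with probability $C/t$. Likewise $\kappa\le t$ except with probability $C/t$. Together with (9), this gives

$$\mathbb P^0\Big(1+S<c\,\varepsilon^{2a+1}\mu_0\,t^{-2a-4}\Big)\le Ct^{-1/2}.\tag{10}$$

If instead $2t/\varepsilon>N$, then $\mu_0\le(2t)^{2a-2}$ by (7). In that case the event in (10) is empty for small $c$.

Thus (10) holds for all $t\ge1$. Combining it with the lower bound on $\mu_0$ in (7) proves (6). ∎

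### C. Proof of Theorem 4

We use square cells. We first treat the white system, with either fading law. For Poisson intensities $x$ of users and $y$ of BSs, write $R(x,y)$ and $f(x,y)$ for the mean rate and the limit (3).

**Step 1: the rate is a derivative.** By Lemma 2,

$$f(x,y)=\int_0^xR(s,y)\,ds.$$

If both users and BSs are restricted to a box, transposing the gain matrix exchanges their roles. Hence $f(x,y)=f(y,x)$.

For fixed $\mu$, Lemma 1(b),(c) and (4) show that $x\,\mathbb E^0[S/(1+S)]$ is continuous in $(x,y)$. Indeed, each added BS or user inside the box changes $|Q|-\operatorname{tr}\mathbf P_Q$ by at most 1. The added users outside the box change its mean by $o(N^2)$.

Under the natural coupling of Poisson processes, $S$ is monotone in $x$ and in $y$. It is therefore continuous in probability. It is also dominated by $\mu\|\mathbf g_u\|^2$, so $R(x,y)$ is continuous.

It follows that $\partial_xf=R(x,y)$ and $\partial_yf=R(y,x)$ are continuous, and

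$$\frac d{dt}f(tb,tb)\Big|_{t=1}=2b\,R(b,b).\tag{11}$$

**Step 2: rescaling the plane.** Multiplying all distances by $\sqrt t$ gives

$$f(tb,tb;\mu,d_0)=t\,f(b,b;\mu t^a,d_0\sqrt t).\tag{12}$$

Let $t\in[1,2]$. Replacing $\mu$ by $\mu t^a$ changes $f(b,b)$ by at most $ab\log t$.

Replacing $d_0$ by $d_0\sqrt t$ affects a bounded expected number of gains per cell. Each of them is multiplied by some $e^s$ with $|s|\le\frac a2\log t$. We claim that each such change moves the expected log determinant by at most $C|s|$.

As a function of one fading variable $\xi$, the log determinant is a constant plus $\log(A+|\xi-\zeta|^2)$, for some $A\ge0$ and $\zeta\in\mathbb C$. Put

$$H=\frac{A+|\xi-\zeta|^2}{1+A+|\zeta|^2}.$$

Then $H\le2+2|\xi|^2$.

If $H<\eta\le1/16$, then $|\xi-\zeta|^2<\eta(1+|\zeta|^2)$. When $|\zeta|\le\eta^{-1/4}$, this has probability at most $C\eta^{1/4}$ by (2). Otherwise it forces $|\xi|>\eta^{-1/4}/2$, which also has probability at most $C\eta^{1/4}$. Hence $\log H$ has bounded variance, uniformly in $A$ and $\zeta$.

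For such a logarithm $\phi$, differentiating the density of $e^s\xi$ gives

$$\frac d{ds}\,\mathbb E\,\phi(e^s\xi)=\mathbb E\big[\phi(e^s\xi)\,\psi(\xi)\big].$$

Here $\psi(\xi)=\sigma^{-2}\log\xi$ in the lognormal case, and $\psi(\xi)=2(|\xi|^2-1)$ in the Gaussian case. In both cases $\psi$ has mean zero and finite variance. The Cauchy–Schwarz inequality proves the claim.

By (12), therefore, $|f(tb,tb)-tf(b,b)|\le C(t-1)$. With (11), this yields

$$|2bR(b,b)-f(b,b)|\le C.$$

By (5), $|R-\frac12\log\mu|\le C$ for both white systems. This proves the statement for Network MIMO. Since $\boldsymbol\Lambda\ge\mathbf I$, it also proves the upper bound for LSFD.

**Step 3: the lower bound for LSFD.** The $k$th moments of Poisson and lognormal variables are at most $e^{Ck^2}$. By Minkowski's inequality over the cells, $\mathbb E\lambda_j^k\le e^{C_2k^2}$ for some constant $C_2$ and all integers $k\ge1$.

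Take $k=\lceil\sqrt{\log\mu}\,\rceil$ and $T=e^{(C_2+3)k}$. We may assume $\mu>T$, since otherwise the bound is trivial. By Markov's inequality, the BSs with $\lambda_j>T$ have intensity at most $b\mu^{-3}$.

Let $S_1$ be the white SINR at parameter $\mu/T$. Let $S_2$ be the same SINR after these BSs are discarded. The SINR of LSFD is at least $S_2$. Put

$$\Delta=\frac1{1+S_2}-\frac1{1+S_1}\in[0,1].$$

By Lemma 1(c) and (4), $\mathbb E^0\Delta\le\mu^{-3}$. Also $\mathbb E^0(1+S_1)^2\le C\mu^2$. Hence

$$\mathbb E^0\log\frac{1+S_1}{1+S_2}=\mathbb E^0\log\big(1+(1+S_1)\Delta\big)\le\sqrt{\mathbb E^0(1+S_1)^2\;\mathbb E^0\Delta}\le C.$$

Step 2, applied to $S_1$, now gives $R\ge\frac12\log(\mu/T)-C$. Since $\log T\le C\sqrt{\log\mu}+C$, the proof is complete. ∎
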